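# How Far Hibi's Conjecture Fails

Claude

*Autonomous unpublished manuscript*

or

# Gorenstein Curves with Deep Flaws

## Introduction.

In this paper we measure the flaws in the $h$-vectors of graded domains. We show that they can be arbitrarily deep, even for Gorenstein domains, and we find their exact maximal depth between degrees which are far apart.

A graded $\mathbb C$-algebra $A$ is *standard* if it is generated by finitely many forms of degree 1. Its Poincaré series is $(h_0+h_1\lambda+\dots+h_\delta\lambda^\delta)/(1-\lambda)^{\dim A}$ with $h_\delta\ne0$. We call ${\bf h}(A)=(h_0,\dots,h_\delta)$ the *$h$-vector* and $\delta$ the *socle degree*, and we put
$$H(k):=h_0+\dots+h_k,\qquad e:=H(\delta).$$
Hibi [Hi] conjectured that the $h$-vector of a standard Cohen-Macaulay domain is *flawless*, which means

i) $h_0\le h_1\le\dots\le h_{[\delta/2]}$, and

ii) $h_i\le h_{\delta-i}$ for $i\le[\delta/2]$.

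Niesi and Robbiano [N-R] disproved ii) with a curve in $\mathbb P^4$ whose $h$-vector is $(1,3,5,4,4,1)$. Ferroni [F] found standard Ehrhart rings whose $h$-vectors are not unimodal. For Gorenstein domains the conjecture amounts to unimodality. This is true for standard Gorenstein Ehrhart rings [A-P-P], but Hibi and Miyashita [H-M] have recently found Gorenstein domains with $h$-vectors
$$(1,33,147,146,147,33,1),\qquad(1,453,1768,1975,1974,1975,1768,453,1).$$
In both of them i) fails by less than one per cent, so one may still hope for unimodality up to a constant factor. Our first result rules this out.

**Theorem A.** *Let $\delta\ge3$ and $1\le p\le\delta/2$. Let $(a_0,\dots,a_\delta)$ be a real vector with sum 1 such that $a_k=a_{\delta-k}$ for all $k$, and*
$$a_k=0\ \text{ for }k<p,\qquad a_k\ge\frac1{\delta-p}\ \text{ for }p\le k\le\delta-p.$$
*Then it is a limit of vectors ${\bf h}(A)/e$, where the rings $A$ are standard Gorenstein domains of dimension 2 and socle degree $\delta$.*

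Our second result is a linear inequality which limits the depth of a flaw. Throughout the paper $C:=10^9$. We have not tried to make this constant small.

**Theorem B.** *Let $A$ be a standard Cohen-Macaulay domain. If $0\le l<s$ and $Cs\le j\le\delta-Cs$, then*
$$2(h_0+\dots+h_s)\le(2s-l)\,h_j+(h_{\delta-l}+\dots+h_\delta)+1.$$

For $1\le i<j\le\delta/2$, let $\gamma(i,j,\delta)$ be the supremum of $h_i/h_j$ over all standard Gorenstein domains of socle degree $\delta$. The conjecture predicted $\gamma\le1$, which is true for $i=1$ [S$_2$, Proposition 3.4].

**Theorem C.** *For all $1\le i<j\le\delta/2$ we have*
$$\frac{i+1}2\le\gamma(i,j,\delta)\le\frac i{\log2}.$$
*If $j\ge Ci$, then $\gamma(i,j,\delta)=(i+1)/2$. More precisely, in this range every standard Gorenstein domain satisfies*
$$h_1+\dots+h_{i-1}+2h_i\le(i+1)\,h_j.$$

In §2 we construct sets of points on étale covers of an elliptic curve. As in [N-R], we then lift the points to an irreducible curve by adding one variable. In §3 we show that a deep flaw forces the generic linear section to lie on a curve of low degree. In §4 we deduce the bounds.

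The idea of superposing a Hilbert function and its mirror image goes back to Stanley's Artinian example [S$_1$, Example 4.3]. The auxiliary results of §3 are in the spirit of the Castelnuovo theory of [H-E] and of Freiman's theorem for function fields [C-Z]. The rank two argument of §4 is modelled on Reider's method [Re].

## §1. Preliminaries.

We collect here the tools needed later.

**Theorem 1.1** ([S$_1$, Theorems 4.1 and 4.4]). *A standard Cohen-Macaulay domain is Gorenstein if and only if $h_k=h_{\delta-k}$ for all $k$.*

Let $K\subset L$ be fields of characteristic 0, and let $S,S'$ be $K$-subspaces of $L$. We denote by $SS'$ the span of the products, and we put $(S:S'):=\{z\in L\mid zS'\subseteq S\}$.

**Proposition 1.2.** *Let $A$ be a standard Cohen-Macaulay domain with $\delta\ge1$. There exist an extension $K\subset L$ of degree $e$ and characteristic 0 with no proper intermediate field, and a $K$-subspace $V\subseteq L$ containing 1, such that $\dim V^k=H(k)$ for all $k\ge0$.*

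*Proof.* We have $\dim A\ge2$, and by Bertini's theorem we may assume $\dim A=2$. Let $K$ be generated over $\mathbb C$ by the coefficients of a generic linear form, and let $R$ be the quotient of $A\otimes K$ by this form. Then $\operatorname{Proj}R$ is one reduced point. Its residue field $L$ has degree $e$, and the Galois closure of $L$ has group $\Sigma_e$ (see [Ha] and [N-R, Theorem 1.6]). There is no proper intermediate field, because $\Sigma_{e-1}$ is maximal in $\Sigma_e$. Since $R$ is Cohen-Macaulay, it is a domain. Take $V:=R_1/x$ with $0\ne x\in R_1$. •

**Theorem 1.3.** *Let $K\subset L$ have finite degree $n$, and let $S,S'$ be non zero subspaces.*

a) *If there is no proper intermediate field, then $\dim SS'\ge\min(n,\ \dim S+\dim S'-1)$.*

b) *If $1\in S'$ and $K(S')=L$, then $\dim SS'\ge\min(n,\ \dim S+\frac12\dim S')$.*

*Proof.* Let $K'$ be the field $(SS':SS')$. The linear Kneser theorem [H-L-X] states that $\dim SS'\ge\dim S+\dim S'-\dim K'$. This gives a). For b) we may assume $K'\neq L$. Then $\dim S'K'\ge2\dim K'$, and we apply the same theorem to $S$ and $S'K'$. •

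The next lemma is standard.

**Lemma 1.4.** *Let $\Phi$ be a matrix of polynomial functions on a finite dimensional $K$-vector space, and let $t$ be a point where its rank is maximal. Then every directional derivative of $\Phi$ at $t$ maps $\ker\Phi(t)$ into $\operatorname{im}\Phi(t)$.*

*Proof.* Otherwise, in suitable bases, a minor of size $\operatorname{rank}\Phi(t)+1$ has a non zero derivative. But all these minors vanish identically. •

**Corollary 1.5.** *Let $E$ be a graded $\operatorname{Sym}V$-module with finite dimensional components. If $\dim E_1<\dim V$, then $f^2E_0=0$ for some non zero $f\in V$.*

*Proof.* Choose $a\in E_0$ with $\dim Va$ maximal, and $f\ne0$ with $fa=0$. By Lemma 1.4 we have $fE_0\subseteq Va$. Hence $f^2E_0\subseteq Vfa=0$. •

**Definition.** Given a subspace $V\ni1$ of a finite extension $L$, the *boundary* of a subspace $S$ is $\partial S:=\dim SV-\dim S$.

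The following argument is due to Petridis [P]. See [L] for linear versions.

**Lemma 1.6.** *Let $\lambda\geq 0$, and assume that $\partial S-\lambda\dim S\ge\partial U-\lambda\dim U$ for all $S\subseteq U$. Then for all $k\geq 0$*
$$\partial(UV^k)\le\partial U+\lambda(\dim UV^k-\dim U).$$

*Proof.* The function $\Psi(S):=\partial S-\lambda\dim S$ is invariant under multiplication by non zero elements of $L$. It satisfies $\Psi(S+S')+\Psi(S\cap S')\le\Psi(S)+\Psi(S')$. So the assumption gives $\Psi(S+aU)\le\Psi(S)$ for all $S$ and all $a\ne0$. Now $UV^k$ is obtained from $U$ by adding finitely many spaces $aU$. •

## §2. The construction of the deep flaws.

We fix $\delta\ge3$, an integer $p$ with $1\le p\le\delta/2$, and an even integer $b\ge2$. We put $q:=(p-1)b/2$ and choose integers $s_1,\dots,s_q$ in $[p,\delta/2]$.

The first step is combinatorial. On $\mathbb Z/c$, with $c\ge3$, let $\ell(0)=0$, $\ell(1)=2$, and $\ell=1$ elsewhere. For $r=1,\dots,q$, let $F_r$ be a product of $\delta-s_r$ such cyclic groups, and extend $\ell$ to $F_r$ by adding over the coordinates. Then $\ell(\beta)$ is the least number of elements of length 1 with sum $\beta$. With $w_r:=(1,\dots,1)$ we have
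$$\ell(w_r-\beta)=2(\delta-s_r)-\ell(\beta).$$

Let $F:=F_1\times\dots\times F_q$ and $w:=(w_1,\dots,w_q)$. For $k\ge0$ and $\beta=(\beta_1,\dots,\beta_q)\in F$ we define
$$v_k(\beta_r):=\begin{cases}0&\text{if }\ell(\beta_r)\le k,\\ 1&\text{if }k<\ell(\beta_r)\le k+\delta-2s_r,\\ 2&\text{otherwise,}\end{cases}\qquad v_k(\beta):=\sum_r v_k(\beta_r).$$
Thus $0\le v_k(\beta)\le2q$.

**Lemma 2.1.**

a) *$v_{k+k'}(\beta+\beta')\le v_k(\beta)+v_{k'}(\beta')$.*

b) *$v_k(\beta)+v_{\delta-1-k}(w-\beta)=2q$ for $0\le k\le\delta-1$.*

c) *If $k\ge1$ and $v_k(\beta)\le kb$, then $\beta=\alpha_1+\dots+\alpha_k$, where $v_1(\alpha_i)\le b$ for all $i$ and $\sum_i v_1(\alpha_i)=v_k(\beta)$.*

*Proof.* We check a) and b) in each $F_r$. In a), only the cases where the right side is 0 or 1 need a proof, and they follow from the subadditivity of $\ell$. For b), the formula for $\ell(w_r-\beta_r)$ shows that $v_{\delta-1-k}(w_r-\beta_r)$ is 0 exactly when $\ell(\beta_r)>k+\delta-2s_r$, and is 2 exactly when $\ell(\beta_r)\le k$.

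For c), write $\beta_r$ as the sum of an element $\beta'_r$ of length $\max(\ell(\beta_r)-k+1,0)$ and of $k-1$ elements of length at most 1. Then $v_1(\beta'_r)=v_k(\beta_r)$, while $v_1$ vanishes on the other summands.

The numbers $v_1(\beta'_r)$ lie in $\{0,1,2\}$ and have sum at most $kb$. Since $b$ is even, they can be distributed into $k$ boxes, each with sum at most $b$: place the 2's first. If $v_1(\beta'_r)$ goes into the $i$-th box, use $\beta'_r$ as the $r$-th component of $\alpha_i$. Use the other $k-1$ summands as the $r$-th components of the other $\alpha$'s. •

Now let $E$ be an elliptic curve, and assume that $F$ is embedded in $\operatorname{Pic}^0(E)$. This is possible, for instance, when the orders of all the cyclic factors are distinct primes. Let $\pi:\tilde E\to E$ be the corresponding connected étale cover, so that $\pi_*\mathcal O_{\tilde E}=\bigoplus_{\beta\in F}\beta$.

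Choose a positive integer $N>3(p-2)$, an effective divisor $\Delta$ of degree $N$ on $E$, and a line bundle $\mathcal H$ of degree $bN+3$. We put
$$\mathcal L_{k,\beta}:=\mathcal H^k\otimes\beta\,(-v_k(\beta)\Delta),\qquad d_{k,\beta}:=\deg\mathcal L_{k,\beta}=N(kb-v_k(\beta))+3k.$$

**Lemma 2.2.** *$B:=\bigoplus_{k\ge0}\bigoplus_{\beta\in F}H^0(E,\mathcal L_{k,\beta})$, graded by $k$, is a standard domain.*

*Proof.* By Lemma 2.1 a), $B$ is a subring of $\bigoplus_kH^0(\tilde E,\pi^*\mathcal H^k)$, and $B_0=\mathbb C$. Let $k\ge1$.

If $v_k(\beta)>kb$, then $k\le p-2$, because $2q=(p-1)b$. Hence $d_{k,\beta}\le3k-N<0$, and the summand is zero.

Otherwise Lemma 2.1 c) gives $\mathcal L_{k,\beta}=\bigotimes_i\mathcal L_{1,\alpha_i}$, where all the factors have degree at least 3. On an elliptic curve, the multiplication of sections of two line bundles of degree at least 3 is surjective [M, Theorem 6]. So the summand is generated by $B_1$. •

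The second step cuts out a set of points and lifts it to a curve. Let
$$\mathcal M:=\mathcal H^{\delta-1}\otimes w\,(-2q\Delta),\qquad d:=\deg\mathcal M=(\delta-p)bN+3(\delta-1).$$
The bundle $\mathcal M\otimes\mathcal H^{-1}(-2q\Delta)$ has degree $(\delta-2p)bN+3(\delta-2)>0$. So there is a non zero section $P_1$ of $\mathcal M\otimes\mathcal H^{-1}$ which vanishes on $2q\Delta$. Let $P_0$ be a section of $\mathcal M$ whose divisor $X_0$ is reduced and avoids $\Delta$ and the zeros of $P_1$. Then $\xi:=P_0/P_1$ is a rational section of $\mathcal H$, and we give it degree 1.

**Proposition 2.3.** *$A:=B[\xi]$ is a standard Gorenstein domain of dimension 2 and socle degree $\delta$. It has $e=d\,|F|$ and*
$$H(k)=\sum_{\beta\in F}\big(h^0(\mathcal L_{k,\beta})-h^0(\mathcal L_{k,\beta}\otimes\mathcal M^{-1})\big).\tag{1}$$

*Proof.* The ring $A$ consists of rational sections of the powers of $\pi^*\mathcal H$, so it is a domain. It is standard by Lemma 2.2.

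Let $I=\bigoplus H^0(\mathcal L_{k,\beta}(-X_0))$ be the ideal of the finite reduced set $\pi^{-1}(X_0)$ in $B$. The elements of $A$ are regular along this set, hence $B\cap\xi A\subseteq I$. Conversely, let $f\in H^0(\mathcal L_{k,\beta}(-X_0))$ with $k\ge1$. Then $f/\xi$ is a section of $\mathcal H^{k-1}\otimes\beta$ which vanishes on $2q\Delta$, so it lies in $B$.

Therefore $A/\xi A=B/I$. This ring is reduced of dimension 1, hence Cohen-Macaulay. So $A$ is Cohen-Macaulay of dimension 2, and (1) holds.

For $k\ge\delta$ all the bundles in (1) have positive degree, so $H(k)=d\,|F|$. For $0\le k\le\delta-1$, Lemma 2.1 b) gives $\mathcal L_{k,\beta}\otimes\mathcal L_{\delta-1-k,\,w-\beta}=\mathcal M$. Since $h^0(\mathcal L)-h^0(\mathcal L^{-1})=\deg\mathcal L$ on $E$, we get
$$H(k)+H(\delta-1-k)=d\,|F|.$$
Hence $h_k=h_{\delta-k}$ for all $k$, and Theorem 1.1 applies. •

*Proof of Theorem A.* For $p\le k\le\delta-p$ write $a_k=(1+\varepsilon_k)/(\delta-p)$. The $\varepsilon_k$ are non negative and symmetric, and their sum is $p-1$. By density we may assume that they are rational.

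Choose an even $b$ such that all the $b\varepsilon_k$ are even integers. Let the list $s_1,\dots,s_q$ contain each $k$ with $p\le k<\delta/2$ exactly $b\varepsilon_k$ times. If $\delta$ is even, let it also contain $\delta/2$ exactly $b\varepsilon_{\delta/2}/2$ times. Then $2q=(p-1)b$, as required.

If no cyclic coordinate of $\beta$ is 0 or 1, then $\ell(\beta_r)=\delta-s_r$ for all $r$. In this case $v_k(\beta)$ equals
$$\bar v_k:=\#\{r\mid k<s_r\}+\#\{r\mid k<\delta-s_r\}.$$
We have $\bar v_k=(p-1)b$ for $k<p$, and $\bar v_k=0$ for $k\ge\delta-p$. For $p\le k\le\delta-p$ we have $\bar v_{k-1}-\bar v_k=b\varepsilon_k$.

Take the orders of the cyclic factors to be distinct primes, and let them and $N$ tend to infinity. The proportion of the $\beta$'s just described tends to 1. Each term of (1) differs by at most 1 from $\min(d,\max(0,d_{k,\beta}))$. Hence
$$\frac{H(k)}{bN|F|}\longrightarrow\min\Big(\delta-p,\ \max\big(0,\ k-\bar v_k/b\big)\Big).$$
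The limit is 0 for $k<p$. It increases by $1+\varepsilon_k$ at each step $k=p,\dots,\delta-p$, and then it stays at $\delta-p$. So $h_k/e\to a_k$. •

**Corollary 2.4.** *Let $i\ge1$, $\delta\ge2i+2$ and $\varepsilon>0$. There is a standard Gorenstein domain of dimension 2 and socle degree $\delta$ such that $h_i>\big(\frac{i+1}2-\varepsilon\big)h_j$ for all $j$ with $i<j<\delta-i$.*

*Proof.* Apply Theorem A with $p=i$ and
$$(a_i,\dots,a_{\delta-i})=\frac1{\delta-i}\Big(\frac{i+1}2,1,\dots,1,\frac{i+1}2\Big).\quad\bullet$$

**Example 2.5.** Let $\delta=6$ and $p=b=s_1=2$. Then $F$ has four cyclic factors, of orders $c_1,\dots,c_4$. Write $\prod_i(1+(c_i-2)\lambda+\lambda^2)=\sum f_k\lambda^k$. Formula (1) gives
$$h_2=(2N+3)|F|+N(f_2+f_4),\qquad h_3=(2N+3)|F|+2Nf_3.$$
For the orders $7,7,8,8$ and $N=1$ we get $(1,10364,17133,17132,17133,10364,1)$. As $N$ and the orders grow, $h_2/h_3$ tends to $3/2$.

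## §3. Deep flaws and curves of low degree.

In this section $K\subset L$ is an extension of degree $e$ and characteristic 0 with no proper intermediate field, and $V\ni1$ is a subspace of dimension at least 2. We first replace a space of small boundary by one which grows almost linearly.

**Lemma 3.1.** *Let $\partial U^*\le m$, $n\ge1$ and $0<\eta\le1$. There is a subspace $U$ with $\mu:=\partial U\le m$ and $|\dim U-\dim U^*|\le2nm/\eta$, such that the spaces $U_k:=UV^k$ satisfy:*

a) *$\dim U_k-\dim U\le2k\mu$ and $\partial U_k\le(1+\eta)\mu$ for $0\le k\le n$;*

b) *$\partial S\ge(1-\eta)\mu$ whenever $U\subseteq S\subseteq U_n$.*

*Proof.* Put $\lambda:=\eta/(2n)$, and let $U$ minimize $\partial U+\lambda|\dim U-\dim U^*|$. Comparison with $U^*$ gives the first two bounds. Moreover $\partial S\ge\mu-\lambda|\dim S-\dim U|$ for every $S$. So a) follows from Lemma 1.6 by induction on $k$, and then b) follows from a). •

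**Proposition 3.2.** *Let $m\ge1$ and $\dim V\ge m/4$. Assume that some subspace $U^*$ with $\partial U^*\le m$ has dimension and codimension at least $3\cdot10^7m$. Then there exist a $K$-domain $D$ of dimension 1, generated by a subspace $\tilde V\ni1$, and a $K$-homomorphism $\rho:D\to L$ which maps $\tilde V$ onto $V$ and is injective on $\tilde V^{34}$.*

*Proof.* Apply Lemma 3.1 with $n=304$ and $\eta=200^{-2}$. Then $U\ne0$ and $U_{304}\ne L$. Multiplication by $v\in V$ maps $\bar U_k:=U_k/U_{k-1}$ to $\bar U_{k+1}$. Choose $t\in V\setminus K$ such that all the maps $t^a:\bar U_k\to\bar U_{k+a}$ with $k+a\le304$ have the largest rank attained on $V$. Then $K[t]=L$. We put $W:=K+Kt$.

*Step 1: for $1\le k\le104$, the kernel of $t:\bar U_k\to\bar U_{k+1}$ has dimension at most $3m/200$, and the cokernel has dimension at most $4m/200$.*

For $0\le a<200$ put $N_a:=t^a\bar U_k\cap\ker t\subseteq\bar U_{k+a}$. Lemma 1.4, applied to $y\mapsto y^{a+1}$, gives $VN_a\subseteq N_{a+1}$ for $a<199$. If $S$ is the preimage of $N_a$ in $U_{k+a}$, then
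$$\dim VN_a=\dim N_a+\partial S-\partial U_{k+a-1}\ge\dim N_a-2\eta\mu.$$
On the other hand, $\dim N_a$ is the difference of the ranks of $t^a$ and $t^{a+1}$ on $\bar U_k$. Therefore
$$200\dim N_0-200\cdot199\,\eta\mu\le\sum_a\dim N_a\le\dim\bar U_k\le2\mu.$$
This bounds the kernel $N_0$. The bound on the cokernel follows, since $\dim\bar U_{k+1}-\dim\bar U_k\le2\eta\mu$.

*Step 2: there is a non zero $g\in V^2$ such that*
$$gU_3\subseteq W^3U_2,\qquad g\,(U_{103}:W^3)\subseteq U_{102}.\tag{2}$$

Consider the graded $\operatorname{Sym}V$-modules with components
$$P_k:=U_{k+3}/W^3U_k,\qquad Q_k:=(U_{k+3}:W^3)/U_k.$$
The cokernels in Step 1 are the spaces $U_{k+1}/WU_k$. So the chain $U_4\supseteq WU_3\supseteq W^2U_2\supseteq W^3U_1$ gives $\dim P_1\le(1+2+3)\cdot4m/200$.

The kernels in Step 1 are the spaces $(U_k:W)/U_{k-1}$. The map $z\mapsto(z,tz,\dots,t^az)$ embeds $(U_{k+a+1}:W^{a+1})/(U_{k+a}:W^a)$ in the sum of $a+1$ copies of $(U_{k+a+1}:W)/U_{k+a}$. So $\dim Q_{101}\le(1+2+3)\cdot3m/200$.

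The total is at most $42m/200<\dim V$. Apply Corollary 1.5 to the module with components $P_k\oplus Q_{k+100}$, and put $g:=f^2$.

*Step 3: modules over a polynomial ring.*

Let $T$ be an indeterminate. For $1\le k\le104$ put
$$G_k:=U_k[T]\big/(T-t)\,U_{k-1}[T].$$
This $K[T]$-module is torsion free, hence free. Indeed, let $ua=(T-t)b$ with $u\in K[T]$ monic, $a\in U_k[T]$ and $b\in U_{k-1}[T]$. Dividing $b$ by $u$ and changing $a$ within its class, we may assume $\deg b<\deg u$. Then $a$ is constant. Expanding $a/(T-t)=b/u$ in powers of $1/T$, we get $at^r\in U_{k-1}$ for all $r$. So $aL\subseteq U_{k-1}\neq L$, and $a=0$.

Multiplication by an element of $V^a$ gives a map $G_k\to G_{k+a}$, and these maps commute. Let $\iota:G_k\to G_{k+1}$ be the map given by $1\in V$. The map given by $t$ is $T\iota$. By (2) we have $gvG_2\subseteq\iota^3G_2$ for $v\in V$. Since $G_2$ is free, there are endomorphisms $\Theta_v$ of $G_2$ with
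$$\iota^3\,\Theta_v=gv.$$

We claim that $g$ kills the kernel of $\iota^3:G_{101}\to G_{104}$. Let $a\in U_{101}[T]$ and $a=(T-t)b$, with $b=\sum b_rT^r\in U_{103}[T]$. Put $b_r=0$ for $r<0$. Then $tb_r\in b_{r-1}+U_{101}$ for all $r$. Hence $t^ib_r\in b_{r-i}+U_{100+i}$ for $i=1,2,3$, so $b_r\in(U_{103}:W^3)$. By (2) we have $gb\in U_{102}[T]$, which means that $ga=0$ in $G_{103}$.

*Step 4: the curve.*

If $a\in G_2$ and $\iota^{102}a=0$, the claim gives $\iota^{102}\Theta_va=vg\,\iota^{99}a=0$. So the $\Theta_v$ act on $\bar G:=G_2/\ker\iota^{102}$. This module embeds in $G_{104}$, so it is torsion free. For $r\le34$ we have
$$\iota^{102}\,\Theta_{v_1}\cdots\Theta_{v_r}=\iota^{102-3r}g^r\,v_1\cdots v_r.$$
Hence on $\bar G$ the $\Theta_v$ commute and depend linearly on $v$, and $\Theta_t=T\Theta_1$. They also satisfy every homogeneous relation of degree 34 which holds among the elements of $V$.

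Let $\mathcal A$ be the $K[T]$-algebra which they generate in $\operatorname{End}\bar G$. It is finite and torsion free over $K[T]$. Substituting $t$ for $T$ gives maps $\epsilon:G_k\to L$ compatible with $\iota$, hence a non zero map $\epsilon:\bar G\to L$. It satisfies $\epsilon(\Theta_va)=gv\,\epsilon(a)$. So there is a homomorphism $\rho:\mathcal A\to L$ with $\rho(T)=t$ and $\rho(\Theta_v)=gv$.

Choose a minimal prime $\mathfrak q\subseteq\ker\rho$. It consists of zero divisors, so $\mathfrak q\cap K[T]=0$. Also $\Theta_1\notin\mathfrak q$, since $g\ne0$. In the domain $(\mathcal A/\mathfrak q)[\Theta_1^{-1}]$, let $\tilde V$ be the space of the quotients $\Theta_v/\Theta_1$, and put $D:=K[\tilde V]$. Then $D$ contains $T$ and is algebraic over $K(T)$, so it has dimension 1. Finally $\rho(\Theta_v/\Theta_1)=v$, and $\rho$ is injective on $\tilde V^{34}$ by the statement on relations. •

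**Definition.** We say that $V$ *lies on a curve of degree $M$* if there exist

- a smooth, projective, geometrically connected curve $Y$ over $K$, with a line bundle $\mathcal O(1)$ of degree $M$,
- a closed point $X\in Y$ with residue field $L$,
- a base point free space $\tilde V\subseteq H^0(\mathcal O(1))$ whose values at $X$, in some trivialization, form $V$.

**Theorem 3.3.** *Let $A$ and $V$ be as in Proposition 1.2. Let $s\ge1$ and $Cs\le j\le\delta-Cs$, and assume $2H(s)\ge(s+1)h_j$. Then $e>sh_j$, and $V$ lies on a curve of degree at most $h_j$.*

*Proof.* Put $m:=h_j$. We have $H(s)-1\ge H(s)/2\ge sm/4$. So Theorem 1.3 a) gives $H(k+s)\ge H(k)+sm/4$ whenever $k+s<\delta$. Therefore
$$H(j-1)>2\cdot10^8sm,\qquad e-H(j-1)>2\cdot10^8sm.\tag{3}$$

Apply Lemma 3.1 to $U^*=V^{j-1}$, with $n=34s$ and $\eta=1$. We get $U$ with $|\dim U-H(j-1)|\le68sm$, and $\dim UV^k-\dim U\le2km$ for $k\le34s$. By (3) we have $U\neq0$ and $UV^{34s}\ne L$. So Theorem 1.3 a) gives
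$$H(34s)\le68sm+1.\tag{4}$$

Now Proposition 3.2 applies with $V^s$, $U$, $2sm$ in place of $V$, $U^*$, $m$. It gives $D$, $\rho$ and a space $V'\subset D$ lifting $V^s$. Let $\tilde V\subseteq V'$ be the subspace lifting $V$. Since $\rho$ is injective on $V'^2$, induction shows $\tilde V^a\subseteq V'$ for $a\le s$. Thus $\tilde V^s=V'$, and $\tilde H(k):=\dim\tilde V^k$ equals $H(k)$ for $k\le34s$.

Let $Y_0:=\operatorname{Proj}\bigoplus\tilde V^k$. It is an integral projective curve, and $X:=\ker\rho$ is a closed point of it with residue field $L$. Let $M$ be its degree. We have to show that $M\le m$ and that $X$ is a regular point.

Choose $x,y\in\tilde V$ with no common zero on $Y_0$. Then $\tau:=y/x$ is a map $Y_0\to\mathbb P^1$ of degree $M$. Let $r_k$ be the dimension over $K(\tau)$ of $K(\tau)\tilde V^k$. It is non decreasing in $k$ and at most $M$. We claim that
$$\tilde H(k+1)-\tilde H(k)\ge r_k,\qquad\tilde H(s)\le(s+1)r_s.\tag{5}$$
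For the first inequality put $S:=\tilde V^k$. The numbers $\dim(S+\tau S+\dots+\tau^nS)$ are at least $(n+1)r_k$, and their successive differences do not increase. So the first difference is at least $r_k$, and we conclude because $x(S+\tau S)\subseteq\tilde V^{k+1}$. For the second inequality, $\tilde V^s$ generates a subsheaf of rank $r_s$ of $\tau_*\mathcal O_{Y_0}(s)$. Since $H^0(\mathcal O_{Y_0}(-1))=0$, this subsheaf is a sum of line bundles of degree at most $s$.

By (5) we have $r_s\ge m/2$. So Theorem 1.3 b), applied over $K(\tau)$, gives $r_{17s}\ge\min(M,9m/2)$. By (4) and (5) we have $17s\,r_{17s}\le68sm$. Hence $M=r_{17s}\le4m$. It follows that
$$\tilde H(k+1)-\tilde H(k)\ge M\ \text{ for }k\ge17s,\qquad\tilde H(k)\ge(k-17s)M\ \text{ for all }k.\tag{6}$$

If $kM<e$, no non zero element of $\tilde V^k$ vanishes at $X$, so $H(k)=\tilde H(k)$. Suppose $jM\ge e$. Taking $k=\lceil e/M\rceil-1\le j-1$, we get $H(j-1)\ge e-(17s+1)M$, against (3). So $jM<e$, and (6) gives $m=\tilde H(j)-\tilde H(j-1)\ge M$.

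Let $Y$ be the normalization of $Y_0$. By (6) we have $\chi(\mathcal O_{Y_0})\ge-17sM$, while $\chi(\mathcal O_Y)\le h^0(\mathcal O_Y)\le M$. So $\mathcal O_Y/\mathcal O_{Y_0}$ has dimension at most $18sM<e$ over $K$, and its support does not contain $X$. The field $H^0(\mathcal O_Y)$ therefore embeds in $L$. Its degree is at most $M<e$, so it equals $K$, and $Y$ is geometrically connected. •

## §4. The bounds.

In this section $A$, $V$ and $L$ are as in Proposition 1.2.

**Proposition 4.1.** *Assume that $V$ lies on a curve of degree $M$. Let $0\le l<s$, $2s<\delta$ and $e>sM$. Then*
$$e-H(\delta-1-l)\ge2H(s)-(2s-l)M-1.$$

*Proof.* Put $\sigma:=H(s)$. The left side is at least 1, so we may assume $2\sigma\ge(s+1)M+3$. Choose a non zero linear form $\varphi$ on $L$ which vanishes on $V^{\delta-1}$. Since $L$ is a field, the pairing $(u,u')\mapsto\varphi(uu')$ is non degenerate.

We extend scalars to the algebraic closure of $K$, and we apply $\varphi$ to sections on $Y$ by evaluating them on $X$. Let $g$ be the genus of $Y$ and $\omega$ its canonical bundle. Put
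$$a:=\delta-1-2s,\qquad z:=2sM-2\sigma-2g+2\le(s-1)M-2g-1.$$
For $w=(w_1,\dots,w_a)$ with entries in $\tilde V$, define a linear form on $H^0(\mathcal O(2s))$ by $\varphi_w(f):=\varphi(w_1\cdots w_af)$. We call an effective divisor $Z$ a *carrier* of $w$ if $\varphi_w$ vanishes on $H^0(\mathcal O(2s)(-Z))$.

*Step 1: every $w$ has a carrier of degree at most $z$.*

By Serre duality, $\varphi_w$ is the class of an extension
$$0\to\omega(-s)\to\mathcal E\to\mathcal O(s)\to0.$$
The connecting map is the bilinear form $\varphi_w(ff')$ on $H^0(\mathcal O(s))$. The subspace $\tilde V^s$ is isotropic of dimension at least $\sigma$. So the kernel of the form has dimension at least $2\sigma-h^0(\mathcal O(s))$. By Riemann-Roch,
$$h^0(\mathcal E)\ge2\sigma-sM+g-1>g+1.$$
A semistable bundle of rank 2 and degree $2g-2$ has at most $g+1$ independent sections. This is Clifford's theorem for vector bundles [B-G-N, Theorem 2.1], and it is elementary for $g\le1$. Hence $\mathcal E$ has a line subbundle $\mathcal N$ of degree at least $g$.

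The quotient is $\omega\otimes\mathcal N^{-1}$, so $h^0(\mathcal E)\le h^0(\mathcal N)+h^1(\mathcal N)$. If $h^1(\mathcal N)>0$, the classical Clifford theorem bounds this sum by $g+1$. So $h^1(\mathcal N)=0$, and $\deg\mathcal N\ge h^0(\mathcal E)+g-1\geq sM-z$.

A non special line bundle does not embed in $\omega(-s)$. Therefore $\mathcal N$ maps isomorphically onto a subsheaf $\mathcal O(s)(-Z)$ with $\deg Z\le z$. The extension splits over this subsheaf, which means that $Z$ is a carrier of $w$.

*Step 2: one such carrier serves for all $w$.*

Note that $H^1(\mathcal O(2s-1)(-Z^*))=0$ whenever $\deg Z^*\le2z$. Choose $w$ so that the least degree of its carriers is as large as possible, and let $Z$ be a carrier of that degree. Obtain $w'$ by replacing one entry $w_i$ by an element $w'_i\in\tilde V$ with no zero on $Z$. Let $Z'$ be a carrier of $w'$ of least degree, and let $Z''$ be the greatest common divisor of $Z$ and $Z'$.

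The linear form $f\mapsto\varphi_w(w'_if)=\varphi_{w'}(w_if)$ on $H^0(\mathcal O(2s-1))$ kills the sections vanishing on $Z$ and those vanishing on $Z'$. By the vanishing of $H^1$, it kills those vanishing on $Z''$. For the same reason, every section of $\mathcal O(2s)(-Z'')$ agrees on $Z$ with some $w'_if$, where $f\in H^0(\mathcal O(2s-1)(-Z''))$. So $Z''$ is a carrier of $w$.

By minimality $Z''=Z$, and then $Z'=Z$ by the choice of $w$. Replacing the entries one at a time, we see that $Z$ is a carrier of every tuple whose entries have no zero on $Z$. Such entries span $\tilde V$. Hence
$$\varphi\big(\tilde V^a\cdot H^0(\mathcal O(2s)(-Z))\big)=0.$$

*Step 3.* Since $\delta-1-l=a+2s-l$, the values on $X$ of the sections of $\mathcal O(l)(-Z)$ are orthogonal to $V^{\delta-1-l}$. The evaluation is injective, because $lM<e$. Thus
$$e-H(\delta-1-l)\ge lM-z-g+1=2\sigma-(2s-l)M+g-1.\quad\bullet$$

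*Proof of Theorem B.* If $2H(s)<(s+1)h_j$, the inequality is clear. Otherwise apply Theorem 3.3 and Proposition 4.1, and note that $e-H(\delta-1-l)=h_{\delta-l}+\dots+h_\delta$. •

*Proof of Theorem C.* The lower bound is Corollary 2.4.

Let $Ci\le j\le\delta/2$. For a Gorenstein domain, Theorem B with $s=i$ and $l=i-1$ reads $2H(i)\le(i+1)h_j+H(i-1)+1$. This is the last inequality of Theorem C, and it gives $\gamma(i,j,\delta)=(i+1)/2$.

The general upper bound is the usual Plünnecke estimate. Put $n:=H(j-1)\ge h_i$. Let $U$ be a non zero subspace of $V^{j-1}$ which minimizes $\lambda:=\partial U/\dim U$, so that $\lambda\le h_j/n$. Lemma 1.6 gives $\dim UV^i\le(1+\lambda)^i\dim U$. Moreover $UV^i\subseteq V^{\delta-1}\ne L$. By Theorem 1.3 a),
$$h_i\le H(i)-1\le n\big((1+h_j/n)^i-1\big)\le h_i\big((1+h_j/h_i)^i-1\big).$$
Hence $h_j/h_i\ge2^{1/i}-1\ge(\log2)/i$. •

The threshold $1/(\delta-p)$ in Theorem A is also sharp, in the following sense.

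**Corollary 4.2.** *Let $p\ge1$, and let $(a_0,\dots,a_\delta)$ be a symmetric vector with sum 1, which is zero for $k<p$ and positive for $p\le k\le\delta-p$. Assume that its least positive entry is $a_j$, with $2Cp\le j\le\delta-2Cp$. Then it is a limit of vectors ${\bf h}(A)/e$ of standard Gorenstein domains of socle degree $\delta$ if and only if $a_j\ge1/(\delta-p)$.*

*Proof.* The condition is sufficient by Theorem A. Conversely, put $s:=2p$. Then $2(a_0+\dots+a_s)\ge2(p+1)a_j>(s+1)a_j$. So Theorem 3.3 applies to all domains close enough to the limit, and it gives
$$H(\delta-p)\le h^0(\mathcal O_Y(\delta-p))\le(\delta-p)h_j+1.$$
Divide by $e$, which tends to infinity because $a_0=0$. We get $1\le(\delta-p)a_j$. •

We end with three remarks.

**Remark.** Every finite sequence $c_1,\dots,c_n$ of positive reals is, up to scale, a limit of strings of consecutive entries in the first half of $h$-vectors of Gorenstein domains. Indeed, take $\delta=2p+2n-1$ in Theorem A, with $a_p,\dots,a_{p+n-1}$ proportional to $c_1,\dots,c_n$. The hypothesis becomes $2\sum c_k\le(\delta-p)\min c_k$, which holds for large $p$.

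**Remark.** Condition ii), the one disproved in [N-R], also fails by arbitrarily large factors. Tensor a ring of Corollary 2.4 with the coordinate ring of a rational normal curve of degree $c+1$. We get a standard Cohen-Macaulay domain of socle degree $\delta+1$ with $h'_k=h_k+ch_{k-1}$. As $c\to\infty$, the ratio $h'_{i+1}/h'_{\delta-i}$ tends to $h_i/h_{i+1}$, which exceeds $\frac{i+1}2-\varepsilon$.

**Remark.** We expect that $\gamma(i,j,\delta)=(i+1)/2$ for all $i<j\le\delta/2$. For $i\ge2$ and $j<Ci$ we have not proved this. In that range Theorem C determines $\gamma$ only up to a factor smaller than 3. The restriction on $j$ enters only through Theorem 3.3.
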